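\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TP}{\mathcal{TP}}

\title{Wild Tropical Bases of Cluster Algebras via Simultaneous Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tropical Pl\"ucker function is freely determined by its values on any largest weakly separated collection. Danilov, Karzanov and Koshevoy conjectured that no other (``wild'') collection has this property. The same question can be asked about the cluster variables of any cluster algebra, with clusters in the role of weakly separated collections.

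We answer the question for cluster variables in the negative, by mutating several adjacent vertices of a seed at once. Wild bases exist in every skew-symmetrizable cluster algebra of infinite mutation type. They also exist in every connected skew-symmetric cluster algebra of rank $r\geq 3$, except possibly in types $A_r$, $\widetilde A_{r-1,1}$ and six further mutation classes. For the once-punctured torus we determine all tropical bases.

For tropical Pl\"ucker functions on at least seven elements we obtain wild bases in which all members but one are Pl\"ucker coordinates. The original conjecture, which allows only Pl\"ucker coordinates, remains open. We verify it for collections obtained by simultaneous flips in a hypersimplex.

\noindent\textbf{2020 Mathematics Subject Classification: 13F60, 14T15, 05E14.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Berenstein, Fomin and Zelevinsky \cite{BFZ1} parametrized the canonical basis in type A by solutions of the tropicalized relations among flag minors. These solutions are the functions $f:2^{[n]}\to\R$ such that
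\begin{equation}\label{tp3}
f(Xac)+f(Xb)=\max\{f(Xab)+f(Xc),\ f(Xbc)+f(Xa)\}
\end{equation}
for all $a<b<c$ outside $X$. They are called \textbf{tropical Pl\"ucker functions} (TP-functions for short). By work of Kamnitzer \cite{K}, the integral submodular ones describe the Mirkovi\'c--Vilonen polytopes of type A.

Danilov, Karzanov and Koshevoy \cite{DKK1} called a collection $\mathcal B\subseteq 2^{[n]}$ a \textbf{basis} if every real function on $\mathcal B$ extends to exactly one TP-function. The intervals form a basis. In \cite{DKK2} they proved that the bases obtained from it by flips are exactly the largest weakly separated collections of Leclerc--Zelevinsky \cite{LZ}. They called any other basis \textbf{wild}.

\begin{conj}[\cite{DKK2}, Section 1]\label{conj}
There is no wild basis of TP-functions.
\end{conj}

The largest weakly separated collections of $k$-sets are the extended clusters of the Grassmannian that consist of Pl\"ucker coordinates \cite{Sc,OPS}. TP-functions on $k$-sets are the \textbf{tropical points} of this cluster algebra in the sense of Fock--Goncharov \cite{FG2}. In any cluster algebra, call a set of cluster variables a \textbf{tropical basis} if its values, together with those of the frozen variables, freely determine a tropical point. Every cluster is a tropical basis, and we call the other tropical bases \textbf{wild}. The cluster form of Conjecture \ref{conj} is the following.

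\begin{prob}\label{prob}
Is every tropical basis of a cluster algebra a cluster?
\end{prob}

We have not seen Problem \ref{prob} stated in this generality, and the closest earlier work known to us is \cite{DKK1,DKK2}. Cao and Li \cite{CL} showed that the set of cluster variables determines the clusters. The problem asks whether clusters can be recognized by their most basic tropical property.

The answer is negative in almost every mutation type. In the next two theorems the frozen variables are arbitrary.

\begin{thm}[Theorem \ref{infinite}]
Every skew-symmetrizable cluster algebra of infinite mutation type has a wild tropical basis. It can be chosen to differ from a cluster in only three variables.
\end{thm}

\begin{thm}[Theorem \ref{main}]
Let $Q$ be a connected quiver with $r\geq3$ vertices. Its cluster algebra has a wild tropical basis, except possibly when $Q$ has mutation type $A_r$, $\widetilde A_{r-1,1}$, $D_4$, $X_6$ or $X_7$, or comes from one of the three surfaces in Definition \ref{small}.
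\end{thm}

Given a seed and a set $S$ of mutable indices, we replace each $x_k$ with $k\in S$ by its exchange partner $x_k'$ in that same seed. These variables also appear among the generators of the lower bound in \cite{BFZ2}. Recovering the old tropical coordinates from the new ones is a generalized linear complementarity problem, for which there is a classical determinantal criterion of unique solvability \cite{CD,GS}. We find three small configurations of adjacent vertices that satisfy the criterion, and show that almost every mutation class contains one of them.

Returning to TP-functions, we show that Conjecture \ref{conj} fails as soon as a single quadratic cluster variable is admitted.

\begin{thm}[Theorem \ref{gr37} and Corollary \ref{allkn}]
A TP-function on $\binom{[7]}{3}$ is freely determined by its values on the seven cyclic intervals and on
\[
245,\quad 236,\quad 256,\quad 247,\quad 146,
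\]
together with the tropical value of $p_{125}p_{467}-p_{124}p_{567}$. These sets are not weakly separated. Coordinate systems of the same kind exist on $2^{[n]}$ and on $\binom{[n]}{k}$ whenever $n\geq7$ and $3\leq k\leq n-3$.
\end{thm}

Conjecture \ref{conj} itself is neither proved nor disproved here. The last theorem shows that a proof would have to distinguish Pl\"ucker coordinates from other cluster variables. In Proposition \ref{flips} we use one such distinction to show that simultaneous flips in a hypersimplex never give a wild basis.

\vspace{0.2cm}
The paper is arranged as follows. In Section 2, we recall TP-functions and tropical points, prove the criterion for simultaneous mutations (Theorem \ref{criterion}), and check it in three configurations. In Section 3, we locate these configurations in mutation classes. In Section 4, we treat hypersimplices and cubes, and classify the tropical bases of the once-punctured torus.

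We write $[n]=\{1,\dots,n\}$, $[a,b]=\{a,a+1,\dots,b\}$ and $[t]_+=\max\{t,0\}$. The set of $k$-subsets of $[n]$ is $\binom{[n]}{k}$. We abbreviate $X\cup\{a,b\}$ to $Xab$, and $\{2,4,5\}$ to $245$.

\section{Tropical Pl\"ucker functions and tropical bases}

\subsection{Preliminaries on TP-functions and weak separation}\quad

For $0\leq k\leq k'\leq n$, let $\mathcal D_n^{k,k'}=\{X\subseteq[n] : k\leq|X|\leq k'\}$. The extreme cases are the cube $2^{[n]}$ and the hypersimplex $\binom{[n]}{k}$.

\begin{defi}
A \textbf{TP-function} on $\mathcal D=\mathcal D_n^{k,k'}$ is a function $f:\mathcal D\to\R$ that satisfies \eqref{tp3} and
\begin{equation}\label{tp4}
f(Xac)+f(Xbd)=\max\{f(Xab)+f(Xcd),\ f(Xad)+f(Xbc)\}
\end{equation}
for $a<b<c<d$ outside $X$, whenever the six sets involved lie in $\mathcal D$. The set of these functions is denoted by $\TP(\mathcal D)$. A collection $\mathcal B\subseteq\mathcal D$ is a \textbf{basis} if the restriction map $\TP(\mathcal D)\to\R^{\mathcal B}$ is bijective.
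\end{defi}

On the cube, \eqref{tp4} follows from \eqref{tp3} (see \cite{DKK1}, Section 2). Both relations are preserved by the complementation $X\mapsto[n]\setminus X$.

\begin{thm}[\cite{DKK1}, Theorem A$'$]\label{standard}
The intervals in $\mathcal D_n^{k,k'}$, together with the $k$-sets of the form $[1,a]\cup[b,c]$, form a basis. Here $\emptyset$ counts as an interval.
\end{thm}

This is the \textbf{standard basis}. Suppose that a collection contains the four sets on the right side of \eqref{tp3} or \eqref{tp4} and one set on the left side. A \textbf{flip} replaces that set by the other set on the left side. Flips take bases to bases.

Two $k$-sets $I,J$ are \textbf{weakly separated} if there are no $a<b<c<d$ with $a,c$ in one of $I\setminus J$, $J\setminus I$ and $b,d$ in the other. For sets of different sizes we refer to \cite{LZ}.

\begin{thm}[\cite{DKK2}]\label{ws}
In the cube and in the hypersimplex, the collections obtained from the standard basis by flips are exactly the weakly separated collections of largest size. In $\binom{[n]}{k}$ this size is $k(n-k)+1$.
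\end{thm}

Coordinate systems pass from a smaller domain to a larger one.

\begin{lem}\label{extend}
Let $\mathcal D'\subseteq\mathcal D$ be one of the inclusions $\binom{[n]}{k}\subseteq\binom{[n+1]}{k}$ and $\mathcal D_n^{k,k'}\subseteq\mathcal D_n^{k,n}$. There is a collection $\mathcal E\subseteq\mathcal D\setminus\mathcal D'$ such that restriction gives a bijection
\[
\TP(\mathcal D)\longrightarrow\TP(\mathcal D')\times\R^{\mathcal E}.
\]
\end{lem}

\begin{proof}
The standard basis of $\mathcal D$ meets $\mathcal D'$ in the standard basis of $\mathcal D'$. Let $\mathcal E$ consist of its remaining members, and apply Theorem \ref{standard} to both domains.
\end{proof}

\subsection{Tropical points of cluster algebras}\quad

Let $\A$ be a cluster algebra of geometric type and rank $r$. A seed consists of a cluster $\mathbf x=\{x_1,\dots,x_r\}$, frozen variables $x_{r+1},\dots,x_m$, and an $m\times r$ integer matrix $\widetilde B=(b_{jk})$. The top $r\times r$ block $B$ is skew-symmetrizable and is called the \textbf{exchange matrix}. Mutation at $k\in[r]$ replaces $x_k$ by the variable $x_k'$ defined by
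\begin{equation}\label{exchange}
x_kx_k'=\prod_{j=1}^m x_j^{[b_{jk}]_+}+\prod_{j=1}^m x_j^{[-b_{jk}]_+}.
\end{equation}
We draw an arrow $i\to j$ when $b_{ij}>0$, and call $|b_{ij}b_{ji}|$ its \textbf{weight}. If $B$ is skew-symmetric, we identify it with the quiver having $[b_{ij}]_+$ arrows from $i$ to $j$.

The subtraction-free rational functions in $x_1,\dots,x_m$ form a semifield, which by \eqref{exchange} does not depend on the seed. A \textbf{tropical point} is a homomorphism from this semifield to $(\R,\max,+)$. A \textbf{positive point} is a homomorphism to $(\R_{>0},+,\cdot)$. The semifield is free on $x_1,\dots,x_m$ (see \cite{BFZ1}, Section 2.1), so both kinds of points are freely determined by their values on these variables.

\begin{defi}
A set $\{y_1,\dots,y_r\}$ of cluster variables is a \textbf{tropical basis} if
\[
p\longmapsto\big(p(y_1),\dots,p(y_r),p(x_{r+1}),\dots,p(x_m)\big)
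\]
is a bijection from the set of tropical points to $\R^m$. It is \textbf{wild} if it is not a cluster.
\end{defi}

\begin{ex}
In type $A_2$, two cluster variables $y_1,y_2$ that do not form a cluster are exchanged by a mutation. If $p$ vanishes on the frozen variables, their exchange relation gives $p(y_1)+p(y_2)\geq0$. Hence there is no wild basis in this type.
\end{ex}

\subsection{Simultaneous mutations}\quad

Let $S$ be a finite set. For each $k\in S$, let $\ell_k^+$ and $\ell_k^-$ be linear forms in the coordinates $(u_j)_{j\in S}$ of $\R^S$. For $\varepsilon\in\{+,-\}^S$, put
\begin{equation}\label{det}
D_\varepsilon:=\det\big(u_k-\ell_k^{\varepsilon_k}\big)_{k\in S}.
\end{equation}
Here each linear form is regarded as a row vector, and rows and columns are taken in the same order.

For $\varphi=\max$, the following lemma is the unique solvability criterion of linear complementarity theory \cite{CD,GS}. We include a proof that also covers the smooth case.

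\begin{lem}\label{lcp}
Suppose that all $D_\varepsilon$ are nonzero and have the same sign. Let $\varphi(s,t)$ be either $\max\{s,t\}$ or $\log(e^s+e^t)$. For any real constants $c_k^\pm$, the map $F:\R^S\to\R^S$ given by
\[
F_k(u)=-u_k+\varphi\big(\ell_k^+(u)+c_k^+,\ \ell_k^-(u)+c_k^-\big)
\]
is a homeomorphism. In the second case, the absolute value of its Jacobian determinant at each point is a convex combination of the numbers $|D_\varepsilon|$ with all coefficients positive.
\end{lem}

\begin{proof}
For $\theta\in[0,1]^S$, let $M_\theta$ be the matrix with rows $u_k-\theta_k\ell_k^+-(1-\theta_k)\ell_k^-$. By multilinearity,
\begin{equation}\label{convex}
\det M_\theta=\sum_\varepsilon D_\varepsilon\prod_{\varepsilon_k=+}\theta_k\prod_{\varepsilon_k=-}(1-\theta_k).
\end{equation}
Thus every $M_\theta$ is invertible. By compactness, there is a $\delta>0$ with $\|M_\theta w\|\geq\delta\|w\|$ for all $\theta$ and $w$.

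The function $\varphi$ is nondecreasing in each argument and satisfies $\varphi(s+c,t+c)=\varphi(s,t)+c$. Therefore $\varphi(s,t)-\varphi(s',t')$ lies between $s-s'$ and $t-t'$. It follows that for any $u,v$ there is a $\theta$ with $F(u)-F(v)=-M_\theta(u-v)$, and so
\[
\|F(u)-F(v)\|\geq\delta\|u-v\|.
\]
Hence $F$ is injective and has closed image. By invariance of domain $F$ is open, so it is a homeomorphism onto $\R^S$.

In the smooth case the Jacobian matrix is $-M_\theta$ for some $\theta\in(0,1)^S$. The last claim now follows from \eqref{convex}.
\end{proof}

\begin{defi}
Fix a seed and a subset $S\subseteq[r]$. The \textbf{simultaneous mutation} of $\mathbf x$ at $S$ is the set
\[
\mathbf x^S:=\{x_k' : k\in S\}\cup\{x_k : k\in[r]\setminus S\},
\]
where every $x_k'$ is computed from \eqref{exchange} in the fixed seed. The \textbf{determinants of $S$} are the integers \eqref{det} for the forms $\ell_k^\pm=\sum_{j\in S}[\pm b_{jk}]_+u_j$.
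\end{defi}

Note that these determinants depend only on the principal submatrix of $B$ indexed by $S$.

\begin{thm}\label{criterion}
Fix a seed and a subset $S\subseteq[r]$.
\begin{enumerate}
\item If the determinants of $S$ are nonzero and have the same sign, then $\mathbf x^S$ is a tropical basis. Together with the frozen variables, it also maps the positive points diffeomorphically onto $\R_{>0}^m$.
\item If in addition $|D_\varepsilon|\geq2$ for some $\varepsilon$, then $\mathbf x^S$ is wild.
\item Suppose that the columns of $\widetilde B$ are linearly independent. If $\mathbf x^S$ is a tropical basis, then the determinants of $S$ are nonzero and have the same sign.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Use the coordinates $u_j=p(x_j)$ on tropical points and $u_j=\log p(x_j)$ on positive points. Passing to $\mathbf x^S$ does not change the $u_j$ with $j\notin S$. When these are fixed, \eqref{exchange} shows that the other coordinates are transformed by a map $F$ as in Lemma \ref{lcp}. This proves both statements.

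(2) In logarithmic coordinates on the positive points, a single mutation replaces $u_k$ by $-u_k$ plus a function of the other coordinates. The passage from $\mathbf x$ to any cluster therefore has Jacobian determinant $\pm1$. By Lemma \ref{lcp}, the passage to $\mathbf x^S$ has Jacobian determinant of absolute value greater than $1$.

(3) For each $\varepsilon$, the open cone
\[
\Big\{u\in\R^m : \varepsilon_k\sum_{j=1}^m b_{jk}u_j>0\ \text{ for all } k\in S\Big\}
\]
is nonempty. On this cone the tropical change of coordinates is linear, with determinant $(-1)^{|S|}D_\varepsilon$. A continuous bijection of $\R^m$ is a homeomorphism, and it either preserves orientation everywhere or reverses it everywhere. The claim follows.
\end{proof}

\subsection{Three configurations with negative determinants}\quad

A \textbf{heavy triangle} is a $3\times3$ exchange matrix whose arrows form an oriented cycle with all three weights at least $2$. We also use the following two quivers, where $\rightrightarrows$ denotes a double arrow:
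\begin{align*}
Q_4:&\qquad 1\rightrightarrows2,\qquad 2\to3\to1,\qquad 2\to4\to1;\\
Q_5:&\qquad 1\to2\to3\to1,\qquad 2\to4\to1,\qquad 1\to5\to3.
\end{align*}

\begin{prop}\label{three}
Let $S$ be the full vertex set of a heavy triangle, of $Q_4$, or of $Q_5$. Then $D_\varepsilon\leq-1$ for every $\varepsilon$, and $D_\varepsilon\leq-2$ for some $\varepsilon$.
\end{prop}

\begin{proof}
Fix $\varepsilon$ and write $\ell_k=\ell_k^{\varepsilon_k}$.

\smallskip
\noindent Case 1: a heavy triangle. We have $\ell_k=|b_{h(k),k}|\,u_{h(k)}$, where $h$ is an arbitrary self-map of $\{1,2,3\}$ without fixed points. Such a map has exactly one cycle $Z$, and expanding the determinant gives
\[
D_\varepsilon=1-\prod_{k\in Z}|b_{h(k),k}|.
\]
If $|Z|=2$, the product is a weight, so it is at least $2$. If $|Z|=3$, we use the identity $|b_{12}b_{23}b_{31}|=|b_{21}b_{32}b_{13}|$, which follows from skew-symmetrizability. The square of the product then equals the product of the three weights, which is at least $8$. So the product is at least $3$.

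\smallskip
\noindent Case 2: the quiver $Q_4$. The choices are
\[
\ell_1\in\{2u_2,\ u_3+u_4\},\qquad \ell_2\in\{2u_1,\ u_3+u_4\},\qquad \ell_3,\ell_4\in\{u_1,u_2\}.
\]
Rows and columns $3,4$ form an identity block. Thus $D_\varepsilon$ is the $2\times2$ determinant of the first two rows after the substitution $u_3=\ell_3$, $u_4=\ell_4$. Write $\ell_3+\ell_4=su_1+(2-s)u_2$ with $s\in\{0,1,2\}$. After the substitution,
\[
\ell_1=\alpha u_1+(2-\alpha)u_2,\qquad \ell_2=\beta u_1+(2-\beta)u_2,
\]
where $\alpha\in\{0,s\}$ and $\beta\in\{s,2\}$. In particular $\alpha\leq\beta$, and
\[
D_\varepsilon=\det\begin{pmatrix}1-\alpha&\alpha-2\\-\beta&\beta-1\end{pmatrix}=-(1+\beta-\alpha)\leq-1.
\]
The choice $\alpha=0$, $\beta=2$ gives $-3$.

\smallskip
\noindent Case 3: the quiver $Q_5$. The choices are
\begin{equation}\label{q5}
\begin{gathered}
\ell_1\in\{u_2+u_5,\ u_3+u_4\},\qquad \ell_2\in\{u_1,\ u_3+u_4\},\\
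\ell_3\in\{u_1,\ u_2+u_5\},\qquad \ell_4\in\{u_1,u_2\},\qquad \ell_5\in\{u_1,u_3\}.
\end{gathered}
\end{equation}
This list is invariant under the permutation $(2\,3)(4\,5)$, so we may assume $\ell_1=u_2+u_5$. The third row is then $u_3-u_1$, or becomes $u_3-u_1$ after we subtract the first row. Rows and columns $3,4,5$ now form a unitriangular block. Eliminating it amounts to the substitution
\[
u_3=u_5=u_1,\qquad u_4=\ell_4\in\{u_1,u_2\}.
\]
The first row becomes $-u_2$. The second row becomes $u_2-u_1$, $u_2-2u_1$ or $-u_1$. The corresponding determinants are $-1$, $-2$ and $-1$, and all three cases occur.
\end{proof}

We say that $\A$ \textbf{contains} a matrix if it is a principal submatrix of the exchange matrix of some seed. Mutation at an index of a principal submatrix commutes with restriction to that submatrix. Hence containment depends only on the mutation class.

\begin{cor}\label{contain}
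If $\A$ contains a heavy triangle, a quiver of type $\widetilde A_{2,2}$, or a quiver of type $D_5$, then $\A$ has a wild tropical basis.
\end{cor}

\begin{proof}
Mutating $Q_4$ at $3$ and $4$ gives the quiver $1\to3\to2$, $1\to4\to2$, which has type $\widetilde A_{2,2}$. Mutating $Q_5$ at $4$ and $5$ gives the oriented cycle $1\to4\to2\to3\to5\to1$, which has type $D_5$. Now apply Proposition \ref{three} and Theorem \ref{criterion}.
\end{proof}

\section{Wild bases and mutation types}

\subsection{Infinite mutation type}\quad

\begin{thm}\label{infinite}
If the mutation class of $B$ is infinite, then $\A$ contains a heavy triangle. Consequently $\A$ has a wild tropical basis $\mathbf x^S$ with $|S|=3$.
\end{thm}

\begin{proof}
Some connected component of $B$ has an infinite mutation class, so we may assume that $B$ is connected. Then $r\geq3$. There are only finitely many $r\times r$ exchange matrices with all weights at most $4$. Hence some matrix in the class has an arrow of weight at least $5$, say between $1$ and $2$. Mutation preserves connectedness, so after renumbering we may assume that $3$ is adjacent to $2$. From now on we restrict to $\{1,2,3\}$.

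Label each arrow by the square root of its weight. These labels mutate by the same rule as the arrow multiplicities of a quiver (see \cite{FZ}, Section 8). Let $\gamma\geq\sqrt5$ be the label between $1$ and $2$.

Suppose first that there is no oriented cycle. Order the three vertices so that all arrows point forward. Mutation at the first vertex moves it to the end of this order and changes no label. We may therefore assume that $2$ is in the middle. Since $2$ is adjacent to both other vertices, mutation at $2$ produces an oriented cycle, and it keeps the label $\gamma$.

So we may assume that we have an oriented cycle whose other two labels satisfy $1\leq\alpha\leq\beta$. Mutate at the common vertex of the arrows labelled $\gamma$ and $\beta$. The result is an oriented cycle in which $\alpha$ is replaced by
\[
\alpha'=\gamma\beta-\alpha\geq(\gamma-1)\beta>\beta.
\]
Applying the same step again replaces $\beta$ by a label larger than $\alpha'$. All three labels now exceed $1$. The weights are integers, so this is a heavy triangle.
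\end{proof}

\subsection{Quivers from marked surfaces}\quad

We use the conventions of Fomin, Shapiro and Thurston \cite{FST}. A marked surface $\Sigma$ is connected and oriented, and has a nonempty set of marked points with at least one on each boundary component. Spheres with at most three punctures are excluded. The quivers of its triangulations lie in one mutation class. We need the following types, all identified in \cite{FST}:
\begin{itemize}
\item an unpunctured disc has type $A$;
\item a once-punctured disc with $c$ boundary marked points has type $D_c$;
\item an unpunctured annulus with $c$ and $c'$ marked points on its two boundary components has type $\widetilde A_{c,c'}$;
\item a twice-punctured monogon has type $\widetilde A_{2,2}$.
\end{itemize}

Suppose that $\Sigma'$ is one of the pieces obtained by cutting $\Sigma$ along compatible arcs. Complete these arcs to a triangulation. The arcs interior to $\Sigma'$ then span a full subquiver, which is a quiver of $\Sigma'$. Thus $\Sigma$ contains everything that $\Sigma'$ contains. For example, cutting off triangles shows that $\widetilde A_{c,c'}$ contains $\widetilde A_{2,2}$ whenever $c,c'\geq2$.

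\begin{defi}\label{small}
The \textbf{small surfaces} are the once-punctured annulus, the unpunctured pair of pants, and the unpunctured torus with one hole, each with exactly one marked point on every boundary component.
\end{defi}

\begin{lem}\label{cut}
Suppose that $\Sigma$ has a boundary component $\partial_0$ with at least two marked points, and a marked point outside $\partial_0$. If $\Sigma$ is neither a once-punctured disc nor an unpunctured annulus with a single marked point on its other boundary component, then it contains $\widetilde A_{2,2}$.
\end{lem}

\begin{proof}
Let $g$ be the genus and $c$ the number of marked points on $\partial_0$. Let $h\geq1$ be the total number of punctures and boundary components other than $\partial_0$, and let $e$ be the number of marked points on those boundary components.

Cap off $\partial_0$ with an unmarked disc. The resulting surface can be cut into an unpunctured polygon along $2g+h-1$ arcs that avoid the cap. This polygon has
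\[
c'=4g+2(h-1)+e
\]
sides. The same arcs cut $\Sigma$ into an annulus of type $\widetilde A_{c,c'}$. We have $c'\geq2$ unless $g=0$, $h=1$ and $e\leq1$, and these are the two excluded cases.
\end{proof}

\begin{prop}\label{surfaces}
Suppose that $\Sigma$ has rank $r\geq3$, is not a small surface, and does not have type $A_r$, $\widetilde A_{r-1,1}$ or $D_4$. Then it contains a heavy triangle, $\widetilde A_{2,2}$ or $D_5$.
\end{prop}

\begin{proof}
Let $g$ be the genus.

\smallskip
\noindent Case 1: $g\geq1$ and the boundary is nonempty. Choose a boundary component, with $c$ marked points. Cut along a nonseparating arc with both ends on it, taking distinct endpoints if $c\geq2$. The genus drops by one and the component splits in two. If $c\geq2$, both new components have at least two marked points. If $c=1$, they have two marked points and one marked point. Lemma \ref{cut} applies to the cut surface, unless it is an unpunctured annulus and $c=1$. In that case $\Sigma$ is the small torus.

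\smallskip
\noindent Case 2: $g=0$ and some boundary component has at least two marked points. Unpunctured discs and annuli of type $\widetilde A_{r-1,1}$ are excluded by hypothesis. A once-punctured disc has type $D_r$ with $r\geq5$, since $D_3=A_3$ and $D_4$ are excluded, so it contains $D_5$. In all other cases Lemma \ref{cut} applies.

\smallskip
\noindent Case 3: $g=0$, the boundary is nonempty, and each boundary component has one marked point. Let $h$ be the total number of punctures and boundary components. Since $r\geq3$, we have $h\geq3$. If $h=3$, then $\Sigma$ is the twice-punctured monogon, because the other two possibilities are small surfaces. It has type $\widetilde A_{2,2}$.

If $h\geq4$, cut along an arc that joins a boundary component to a puncture or to another boundary component. This creates a boundary component with at least three marked points. There remain $h-2\geq2$ other punctures and boundary components, so Lemma \ref{cut} applies.

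\smallskip
\noindent Case 4: $\Sigma$ is closed. If there are at least two punctures, cut along an arc joining two of them. This creates a boundary component with two marked points. For $g\geq1$ we are in Case 1. For $g=0$ at least two punctures remain, and Lemma \ref{cut} applies.

If there is one puncture and $g\geq2$, cut along a nonseparating arc. The result has positive genus and two boundary components, so we are again in Case 1. Finally, the quiver of the once-punctured torus is an oriented triangle of double arrows, which is a heavy triangle.
\end{proof}

\subsection{The skew-symmetric case}\quad

The quivers of finite mutation type were classified by Felikson, Shapiro and Tumarkin.

\begin{thm}[\cite{FeST}]\label{fest}
A connected quiver with at least three vertices and a finite mutation class either comes from a marked surface or has one of the eleven types
\[
E_6,\ E_7,\ E_8,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8,\ E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7.
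\]
\end{thm}

\begin{thm}\label{main}
Let $\A$ be a cluster algebra of geometric type whose exchange matrix is a connected quiver $Q$ with $r\geq3$ vertices. Suppose that the mutation type of $Q$ is not $A_r$, $\widetilde A_{r-1,1}$, $D_4$, $X_6$, $X_7$, or that of a small surface. Then $\A$ has a wild tropical basis $\mathbf x^S$ with $|S|\leq5$.
\end{thm}

\begin{proof}
If the mutation class is infinite, use Theorem \ref{infinite}. Otherwise Theorem \ref{fest} applies. Surfaces are covered by Proposition \ref{surfaces} and Corollary \ref{contain}. Each of the nine $E$-types contains the Dynkin diagram $E_6$, and hence $D_5$, so Corollary \ref{contain} applies to them as well.
\end{proof}

\begin{rmk}
For a marked surface, take the boundary segments as frozen variables. The positive points then form the decorated Teichm\"uller space, and the cluster variables are lambda lengths of tagged arcs \cite{FT}. By Theorem \ref{criterion}, every surface in Proposition \ref{surfaces} has global coordinates given by the lambda lengths of its boundary segments and of $r$ tagged arcs that do not form a triangulation.
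\end{rmk}

\section{Further applications and discussions}

\subsection{Wild coordinates on hypersimplices and cubes}\quad

For a TP-function $f$ on $\binom{[7]}{3}$, define
\begin{equation}\label{q}
\begin{split}
q(f):=\max\{&f(126)+f(467)+f(245),\\
&f(267)+f(124)+f(456)\}-f(246).
\end{split}
\end{equation}
The three-term Pl\"ucker relations give
\[
p_{125}p_{246}=p_{124}p_{256}+p_{126}p_{245},\qquad p_{256}p_{467}=p_{246}p_{567}+p_{267}p_{456},
\]
and therefore
\[
p_{125}p_{467}-p_{124}p_{567}=\frac{p_{126}p_{467}p_{245}+p_{267}p_{124}p_{456}}{p_{246}}.
\]
The left side is one of the quadratic cluster variables found by Scott \cite{Sc}, and $q$ is its tropicalization.

\begin{thm}\label{gr37}
Let
\[
\mathcal P=\{123,234,345,456,567,167,127,245\},\qquad \mathcal B=\mathcal P\cup\{236,256,247,146\}.
\]
The map $f\mapsto(f|_{\mathcal B},q(f))$ is a bijection from the TP-functions on $\binom{[7]}{3}$ to $\R^{\mathcal B}\times\R$. The collection $\mathcal B$ is not weakly separated.
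\end{thm}

\begin{proof}
Consider $\mathcal C=\mathcal P\cup\{246,126,267,124,467\}$. A cyclic interval is weakly separated from every $3$-set, and so are any two $3$-sets with two common elements. The remaining pairs in $\mathcal C$ are
\[
(245,126),\ (245,267),\ (245,467),\ (126,467),\ (267,124),\ (124,467).
\]
Their set differences are $(45,16)$, $(45,67)$, $(25,67)$, $(12,47)$, $(67,14)$ and $(12,67)$, none of which alternate. So $\mathcal C$ is weakly separated. It has $13=3\cdot4+1$ members, and by Theorem \ref{ws} it is a basis.

Fix the values on $\mathcal P$ and put
\[
u_1=f(246),\quad u_2=f(126),\quad u_3=f(267),\quad u_4=f(124),\quad u_5=f(467).
\]
By \eqref{q} and \eqref{tp4},
\begin{align*}
q(f)&=-u_1+\max\{u_2+u_5+f(245),\ u_3+u_4+f(456)\},\\
f(247)&=-u_2+\max\{u_1+f(127),\ u_3+u_4\},\\
f(146)&=-u_3+\max\{u_1+f(167),\ u_2+u_5\},\\
f(236)&=-u_4+\max\{u_1+f(123),\ u_2+f(234)\},\\
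f(256)&=-u_5+\max\{u_1+f(567),\ u_3+f(456)\}.
\end{align*}
The linear forms here are those of \eqref{q5}. By Proposition \ref{three} and Lemma \ref{lcp}, these five formulas define a bijection of $\R^5$. This proves the first claim.

The sets $146$ and $247$ have differences $16$ and $27$, which alternate. So $\mathcal B$ is not weakly separated.
\end{proof}

\begin{cor}\label{allkn}
Let $n\geq7$, and let $\mathcal D$ be $2^{[n]}$ or $\binom{[n]}{k}$ with $3\leq k\leq n-3$. There are a collection $\mathcal B\subseteq\mathcal D$ that is not weakly separated, and a function $q$ obtained from \eqref{q} by relabelling the sets, such that $f\mapsto(f|_{\mathcal B},q(f))$ is a bijection $\TP(\mathcal D)\to\R^{\mathcal B}\times\R$.
\end{cor}

\begin{proof}
The statement is preserved by complementation, and by Lemma \ref{extend} it passes along the inclusions listed there. Starting from Theorem \ref{gr37}, we obtain it for every $\binom{[n]}{3}$ with $n\geq7$. For $k\geq4$, complementation takes $\binom{[k+3]}{3}$ to $\binom{[k+3]}{k}$, and we then enlarge the ground set. For the cube, pass from $\binom{[n]}{3}$ to $\mathcal D_n^{3,n}$, take complements to reach $\mathcal D_n^{0,n-3}$, and pass to $\mathcal D_n^{0,n}$.
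\end{proof}

\subsection{Simultaneous flips of weakly separated collections}\quad

We next show that the quadratic variable cannot be avoided in this construction.

Let $\mathcal C\subseteq\binom{[n]}{k}$ be a largest weakly separated collection. It is an extended cluster of the Grassmannian, the exchange matrix is skew-symmetric, and flips are mutations \cite{Sc,OPS}. The columns of $\widetilde B$ are linearly independent. Indeed, for the standard basis $\widetilde B$ has a triangular maximal submatrix with diagonal entries $\pm1$, and its rank is invariant under mutation (\cite{BFZ2}, Lemma 3.2).

If $I\in\mathcal C$ can be flipped, we call the four sets on the right side of its relation \eqref{tp4} the \textbf{neighbours} of $I$. They form two \textbf{opposite pairs}, one for each term of the maximum. By skew-symmetry, being a neighbour is a symmetric relation on the sets that can be flipped.

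\begin{prop}\label{flips}
Let $S\subseteq\mathcal C$ consist of sets that can be flipped, and let $\mathcal C^S$ be obtained by replacing each of them by its flip in $\mathcal C$. Then $\mathcal C^S$ is a basis if and only if no two members of $S$ are neighbours. In that case $\mathcal C^S$ is weakly separated.
\end{prop}

\begin{proof}
If no two members of $S$ are neighbours, the flips can be performed one after another, and Theorem \ref{ws} applies.

For the converse, define the distance between $I$ and $J$ to be $|I\setminus J|$. A set is at distance $1$ from each of its neighbours. Two of its neighbours are at distance $2$ if they are opposite, and at distance $1$ otherwise. An opposite pair determines $X$ and $\{a,b,c,d\}$, and hence the whole relation \eqref{tp4}.

We claim that two neighbours $I,J\in S$ have at most one common neighbour. The set opposite to $J$ in the relation of $I$ is at distance $2$ from $J$. So a common neighbour belongs to the other opposite pair of $I$. If both members of that pair were neighbours of $J$, they would form an opposite pair of $J$ too. Then $I$ and $J$ would have the same relation. This is impossible, because $J$ is on the right side of the relation of $I$ and on the left side of its own. The claim follows.

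Now let $I,J\in S$ be neighbours. Let $Z$ consist of $I$, $J$ and their common neighbour in $S$, if there is one. Any two members of $Z$ are neighbours, so an opposite pair contains at most one member of $Z$. By the claim, a set in $S\setminus Z$ has at most one neighbour in $Z$.

For each set in $Z$, choose an opposite pair that meets $Z$. For each set in $S\setminus Z$, choose an opposite pair that avoids $Z$. For the corresponding $\varepsilon$, every row in \eqref{det} vanishes on the indicator vector of $Z$. Hence $D_\varepsilon=0$, and by Theorem \ref{criterion}(3) the collection $\mathcal C^S$ is not a basis.
\end{proof}

\subsection{All tropical bases of the once-punctured torus}\quad

Wild bases need not come from simultaneous mutations. Consider the cluster algebra of the once-punctured torus, without frozen variables. Its cluster variables $x_\alpha$ are indexed by the primitive vectors $\alpha\in\Z^2$ up to sign. The clusters are the triples $\{x_\alpha,x_\beta,x_{\alpha+\beta}\}$ with $|\det(\alpha,\beta)|=1$, and the exchange relations are $x_{\alpha+\beta}x_{\alpha-\beta}=x_\alpha^2+x_\beta^2$ (see \cite{FST}).

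\begin{prop}\label{torus}
Let $\alpha_1,\alpha_2,\alpha_3$ be pairwise nonparallel primitive vectors, and put $d_i=|\det(\alpha_j,\alpha_k)|$ for $\{i,j,k\}=\{1,2,3\}$. Then $\{x_{\alpha_1},x_{\alpha_2},x_{\alpha_3}\}$ is a tropical basis if and only if $d_1,d_2,d_3$ satisfy the strict triangle inequalities.
\end{prop}

\begin{proof}
We use the description of tropical points by laminations from \cite{FG1}, which can be checked directly here. For $v\in\R^2/\{\pm1\}$ and $c\in\R$, put
\[
p_{v,c}(x_\alpha)=|\det(\alpha,v)|+c.
\]
Since $|s+t|+|s-t|=2\max\{|s|,|t|\}$, these values satisfy all tropical exchange relations, so they define a tropical point. Let $\Psi(v,c)\in\R^3$ be the vector of its values on the three given variables.

Put $\mathbf 1=(1,1,1)$. The map $\Psi$ is bijective if and only if the induced map $\R^2/\{\pm1\}\to\R^3/\R\mathbf 1$ is bijective. The rays through $\alpha_1,\alpha_2,\alpha_3$ cut $\R^2/\{\pm1\}$ into three sectors, and the induced map is linear on each. It sends the $\alpha_i$ to the classes of
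\[
w_1=(0,d_3,d_2),\qquad w_2=(d_3,0,d_1),\qquad w_3=(d_2,d_1,0).
\]
These vectors form a basis of $\R^3$, so their classes span the plane $\R^3/\R\mathbf 1$ and satisfy a unique linear relation up to scale. The images of the sectors tile the plane exactly when the coefficients of this relation are nonzero and have the same sign. The relation is given by
\[
\sum_{i=1}^3 d_i\,(d_1+d_2+d_3-2d_i)\,w_i=2d_1d_2d_3\,\mathbf 1.
\]
At least two of the coefficients are positive. Thus $\Psi$ is bijective exactly when the strict triangle inequalities hold.

For a cluster we have $d_1=d_2=d_3=1$. Applying the result in this case shows that $(v,c)\mapsto p_{v,c}$ is a bijection onto the set of tropical points. The proposition follows.
\end{proof}

\begin{ex}
Simultaneous mutation at all three vertices of a seed gives $d_1=d_2=d_3=3$. The vectors $(1,0)$, $(2,3)$, $(1,4)$ have determinants $3,4,5$, so they give a wild basis of a different kind.
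\end{ex}

\begin{rmk}
We do not decide Problem \ref{prob} for the types excluded in Theorem \ref{main}. Type $A_r$, with the boundary segments frozen, is the question of Danilov, Karzanov and Koshevoy for $\binom{[r+3]}{2}$.
\end{rmk}

Finally, suppose that $\widetilde B$ has full rank. For each wild basis from Theorem \ref{criterion}(2), the change of coordinates has a linear piece whose determinant is at least $2$ in absolute value. Some integer values on that basis therefore extend only to a nonintegral tropical point. This suggests an integral version of Problem \ref{prob}.

\begin{que}
Suppose that a tropical basis, together with the frozen variables, maps the integral tropical points bijectively onto $\Z^m$. Must it be a cluster?
\end{que}

\end{document}
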